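\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Sign}{\operatorname{Sign}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Embeddings of five-manifolds in seven-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed orientable 5--manifolds embed in $\R^7$. To a spin 5--manifold $M$ we assign a class $q\in H^4(M;\Z)$ with $4q=p_1(M)$, and we show that $M$ embeds exactly when $q$ vanishes for some spin structure. If $H_1(M)$ has no element of order 8, this condition is equivalent to stable parallelizability. In general it is stronger: there is a parallelizable circle bundle over the $K3$ surface that has no smooth, or even locally flat, embedding in $\R^7$.
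\end{abstract}

\maketitle

The closed orientable $n$--manifolds that embed in $\R^{n+2}$ have long been known for $n\le 4$. Hirsch~\cite{hirsch} proved that every closed orientable 3--manifold embeds in $\R^5$. Cappell and Shaneson~\cite{cs} showed that a closed orientable 4--manifold embeds smoothly in $\R^6$ if and only if it is spin and has signature zero; see also Ruberman~\cite{ruberman}. These results can be stated in a single way. A closed orientable submanifold of codimension two in Euclidean space has trivial normal bundle, so it is stably parallelizable, and for $n\le 4$ this necessary condition is sufficient.

For $n>4$, the criteria known to us rest on classification theorems for simply connected manifolds. By the work of Smale~\cite{smale5} and Barden~\cite{barden}, a simply connected spin 5--manifold embeds already in $\R^6$. Wall~\cite{wall6} proved that a simply connected spin 6--manifold with torsion-free homology embeds in $\R^8$ if and only if $p_1=0$. Every finitely presented group is the fundamental group of some 5--manifold in $\R^7$ (see~\cite{torres} for parallelizable examples), but this does not tell us whether a given manifold embeds. Here we settle that question for all closed orientable 5--manifolds.

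A spin manifold $V$ has a characteristic class $p(V)\in H^4(V)$ with $2p(V)=p_1(V)$. Let $M$ be a closed 5--manifold with spin structure $\s$. It bounds a spin 6--manifold $V$ for which $H^2(V)\to H^2(M)$ is onto, and $p(V)=2h$ for some $h\in H^4(V)$. We will see that
$$q(M,\s)=h|_M\in H^4(M)$$
depends on neither $V$ nor $h$. Our main result is:

\vskip.1in
\noindent{\bf Theorem A.} {\it A closed, connected, orientable, smooth 5--manifold $M$ embeds smoothly in $\R^7$ if and only if it has a spin structure $\s$ with $q(M,\s)=0$.}
\vskip.1in

\noindent It is enough to compute $q$ for one spin structure $\s_0$. By Theorem~\ref{change}, the condition holds if and only if $q(M,\s_0)=y^2$ for some $y\in H^2(M)$ with $2y=0$.

A spin 5--manifold is stably parallelizable exactly when $2q=0$. For many manifolds, then, the pattern of the lower dimensions continues:

\vskip.1in
\noindent{\bf Theorem B.} {\it Let $M$ be as in Theorem A, and suppose that $H_1(M)$ has no element of order $8$. Then $M$ embeds in $\R^7$ if and only if it is stably parallelizable.}
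\vskip.1in

\noindent For instance, the 5--dimensional lens space $L(n;a,b,c)$ embeds in $\R^7$ if and only if $n$ divides $a^2+b^2+c^2$. The hypothesis on $H_1(M)$ cannot be dropped, so five is the first dimension in which stable parallelizability is not sufficient:

\vskip.1in
\noindent{\bf Theorem C.} {\it For every positive multiple $n$ of $8$ there is a closed parallelizable 5--manifold with fundamental group $\Z_n$ that does not embed in $\R^7$.}
\vskip.1in

\noindent The simplest example is a circle bundle over the $K3$ surface whose Euler class is eight times a primitive class. In particular, $q$ is not a characteristic class of the tangent bundle.

\vskip.1in
\noindent{\bf Outline} Manifolds and embeddings are smooth except in Section~\ref{top}. The letter $M$ always denotes a closed, connected, oriented 5--manifold. Coefficients are integers unless shown, and $\Omega_k$ denotes spin bordism.

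Section~\ref{quarter} defines $q$ and describes its dependence on the spin structure. In Section~\ref{obstruction} we attach $V\times D^2$ to the 8--ball along an embedded copy of $M\times D^2$ and deduce from the Wu formula that $q=0$.

The converse occupies the next two sections. Section~\ref{bordism} shows that if $q=0$, then $M\times S^1$ bounds over $K(H_1(M),2)$. In Section~\ref{construction} such a null-bordism is turned, by surgery, into the exterior of an embedding. This completes the proof of Theorem~A. Theorems B and C are proved in Section~\ref{examples}, the first with the help of Rokhlin's theorem. Section~\ref{top} treats locally flat embeddings, with the following result.

\vskip.1in
\noindent{\bf Theorem D.} {\it If a closed orientable topological 5--manifold has a locally flat embedding in $\R^7$, then it is smoothable, and each of its smoothings embeds smoothly in $\R^7$.}
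\vskip.1in

The facts we need about characteristic classes and spin bordism are collected in two appendices.

\vskip.1in
\noindent{\bf Related work} Building the complement of an embedding from a spin null-bordism is a known strategy. It was used for 4--manifolds by Cochran~\cite{cochran}, and it is in the spirit of Kreck's modified surgery~\cite{kreck}. The divisibility of $p_1$ by four on spin 6--manifolds is classical~\cite{wall6}. An invariant playing the role of $p_1/4$ occurs in Zhubr's classification of simply connected 6--manifolds~\cite{zhubr}, which is based on the groups $\Omega_6(K(A,2))$; we prove the little we need about these groups directly. We do not treat nonorientable 5--manifolds. Their analogues in dimensions three and four are studied in~\cite{wall3} and~\cite{fang}. A survey of the embedding problem is~\cite{skopenkov}.

\section{A quarter of the Pontryagin class}\label{quarter}

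Write $\Z_0=\Z$. For $z\in H^4(M)$ and $x\in H^1(M;\Z_n)$, let
$$z\cdot x=\langle z\cup x,[M]\rangle\in\Z_n.$$
This is the value of $x$ on the Poincar\'e dual of $z$. Since $H_1(M)$ is finitely generated, $z=0$ if and only if $z\cdot x=0$ for all $n>0$ and all $x$. For $n>0$, let $\beta\colon H^1(M;\Z_n)\to H^2(M)$ be the Bockstein homomorphism.

Call a compact spin 6--manifold $V$ with boundary $(M,\s)$ {\it full} if the restriction $H^2(V)\to H^2(M)$ is onto.

\begin{lemma}\label{exist}
Every $(M,\s)$ bounds a full $V$, and $p(V)$ is divisible by $2$.
\end{lemma}

\begin{proof}
A set of $r$ generators of $H^2(M)$ defines a map $M\to(\CP^\infty)^r$. By Lemma~\ref{omega5} this map extends over a spin null-bordism $V$, which is then full. The reduction of $p(V)$ modulo 2 is $w_4(V)=v_4(V)$, and the Wu class $v_4$ of a 6--manifold is zero; see Appendix~\ref{classes}.
\end{proof}

\begin{lemma}\label{lift}
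Let $V$ be full.
\begin{enumerate}
\item Let $n\ge0$ and $x\in H^1(M;\Z_n)$. There are classes $u\in H^2(V,M)$ and $c\in H^2(V)$ such that $u$ reduces to the coboundary $\delta x\in H^2(V,M;\Z_n)$, the image of $u$ in $H^2(V)$ is $nc$, and, if $n>0$, $c|_M=-\beta x$. For every $h\in H^4(V)$,
\begin{equation}\label{pairing}
h|_M\cdot x\equiv\langle h\cup u,[V,M]\rangle \mod n .
\end{equation}
\item Every torsion class in $H^4(V)$ restricts to zero on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=0$, take $u=\delta x$ and $c=0$. If $n>0$, let $\tilde x$ be an integral cochain on $V$ whose restriction to $M$ reduces to a cocycle representing $x$. Then $d\tilde x|_M=nb$, where $b$ is a cocycle representing $\beta x$. Since $V$ is full, $-b$ extends to a cocycle $c$ on $V$. The cocycle $u=d\tilde x+nc$ vanishes on $M$ and has the required properties. Equation~\eqref{pairing} follows from $\delta(h|_M\cup x)=h\cup\delta x$.

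If $h$ is a torsion class, the integer on the right of~\eqref{pairing} is zero. This holds for all $n$ and $x$, so $h|_M=0$.
\end{proof}

\begin{theorem}\label{change}
Let $a\in H^1(M;\Z_2)$. Suppose that $V$ and $V'$ are full, with boundaries $(M,\s)$ and $(M,\s+a)$, and that $p(V)=2h$ and $p(V')=2h'$. Then
$$h'|_M=h|_M+(\beta a)^2 .$$
\end{theorem}

\begin{proof}
Let $N=V\cup_M-V'$. The obstruction to extending the spin structure of $V'$ over $N$ is $\delta a\in H^2(V,M;\Z_2)\cong H^2(N,V';\Z_2)$, so this class maps to $w_2(N)$. Apply Lemma~\ref{lift} to $a$, with $n=2$, and let $L$ be the complex line bundle on $N$ whose Chern class is the image of $u$. Then $w_2(L)=w_2(N)$, the bundle $L$ is trivial on $V'$, and $c_1(L|_V)=2c$.

The bundle $TN\oplus L$ is spin, and
$$w_4(TN\oplus L)=w_4(N)+w_2(N)^2=v_4(N)=0 .$$
Hence $p(TN\oplus L)=2H$ for some $H\in H^4(N)$. Restricting to the two halves of $N$ gives $2H|_{V'}=2h'$ and $2H|_V=2h+2c^2$. Thus $H|_{V'}-h'$ and $H|_V-h-c^2$ are torsion classes. By Lemma~\ref{lift} both vanish on $M$. Since $c^2|_M=(\beta a)^2$, the formula follows.
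\end{proof}

The case $a=0$ justifies the following definition.

\begin{definition}
$q(M,\s)=h|_M$, where $V$ is any full null-bordism of $(M,\s)$ and $h$ is any class with $2h=p(V)$.
\end{definition}

We then have
$$2q(M,\s)=p(M)\qquad\text{and}\qquad q(M,\s+a)=q(M,\s)+(\beta a)^2 .$$
The classes $\beta a$ are exactly the $y\in H^2(M)$ with $2y=0$. This gives the reformulation stated after Theorem~A.

\section{The obstruction to embedding}\label{obstruction}

The normal bundle of an embedding $M\subset S^7$ is an oriented 2--plane bundle. Its Euler class is the restriction of a class in $H^2(S^7)=0$, so it is trivial. The embedding therefore extends to $M\times D^2$, and the spin structure of $S^7$ then induces one on $M$.

\begin{theorem}\label{necessary}
If an embedding $M\times D^2\subset S^7$ induces the spin structure $\s$, then $q(M,\s)=0$.
\end{theorem}

\begin{proof}
Let $V$ be a full null-bordism of $(M,\s)$, with $p(V)=2h$. Form the spin 8--manifold
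$$Z=B^8\cup_{M\times D^2}(V\times D^2).$$
By excision, $H_4(Z)\cong H_4(Z,B^8)\cong H_4(V,M)$.

Let $n>0$ and $x\in H^1(M;\Z_n)$, and take $u$ and $c$ from Lemma~\ref{lift}. Let $y\in H_4(V)$ be dual to $u$. The image of $y$ in $H_4(V,M)$ is dual to $nc$. Consequently, the image of $y$ in $H_4(Z)$ has the form $n\xi$ for some integral class $\xi$.

The class $n\xi$ can be represented in each of two disjoint parallel copies of $V$. Its self-intersection is thus zero, and so $\xi\cdot\xi=0$. By the Wu formula~\eqref{wu}, $\langle p(Z),\xi\rangle$ is even. Since $p(Z)$ restricts to $p(V)$,
$$2\langle h,y\rangle=\langle p(V),y\rangle=n\langle p(Z),\xi\rangle\equiv0\mod 2n .$$
Equation~\eqref{pairing} now gives $q(M,\s)\cdot x=0$. As $n$ and $x$ were arbitrary, $q(M,\s)=0$.
\end{proof}

\section{The bordism class of $M\times S^1$}\label{bordism}

\subsection{Reduction modulo $n$}
An element of $\Omega_6(\CP^\infty)$ is represented by a closed spin 6--manifold $N$ with a class $u\in H^2(N)$. Set
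$$\Phi[N,u]=\Big(\langle u^3,[N]\rangle,\ \tfrac12\langle p(N)\cup u,[N]\rangle\Big).$$
According to Lemma~\ref{omega6}, $\Phi$ is injective, and its image consists of the pairs of integers that are congruent to each other modulo 6.

\begin{lemma}\label{reduce}
Let $n\ge0$ and $\Phi[N,u]=(k,l)$. If $n^2$ divides $k$ and $n$ divides $l$, then $[N,u]$ maps to zero in $\Omega_6(K(\Z_n,2))$.
\end{lemma}

\begin{proof}
We first exhibit two elements of the kernel. Let $g$ generate $H^2(\CP^3)$. The class $ng$ reduces to zero, and $\Omega_6=0$, so the kernel contains $[\CP^3,ng]$. Here $\Phi=(n^3,n)$.

Next let $e_1,e_2,e_3$ be the standard basis of $H^2(S^2\times S^2\times S^2)$. The classes $e_1+e_2+ne_3$ and $e_1+e_2$ have the same reduction. The values of $\Phi$ on them are $(6n,0)$ and $(0,0)$. So the kernel contains an element with $\Phi=(6n,0)$.

Write $l=mn$. Then $(k,l)-m(n^3,n)=(n^2w,0)$ for some integer $w$. This pair lies in the image of $\Phi$, so 6 divides $n^2w$. As 6 is square-free, it divides $nw$. Therefore $(n^2w,0)$ is a multiple of $(6n,0)$, and the injectivity of $\Phi$ finishes the proof.
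\end{proof}

\subsection{Suspension}
Fix $\s$, and give $M\times S^1$ the spin structure that it has as the boundary of $M\times D^2$. The quotient $(M\times S^1)/(M\times\{1\})$ is the suspension $\Sigma M_+$, and the quotient map represents the suspension of the fundamental class $[M]\in\Omega_5(M)$. (There is no difference between reduced and unreduced bordism in degree 6.)

Let $A$ be an abelian group. A class $x\in H^1(M;A)$ suspends to a class in $H^2(\Sigma M_+;A)$, that is, to a based map $\hat x\colon\Sigma M_+\to K(A,2)$. Denote by
$$\sigma(x)\in\Omega_6(K(A,2))$$
the class of the composition $M\times S^1\to\Sigma M_+\to K(A,2)$. The function $\sigma$ is natural in $A$. It is also additive in $x$. Indeed, the sum of two cohomology classes on a suspension is represented by the sum of the maps along the suspension coordinate, and the induced homomorphisms in any reduced homology theory add.

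\begin{theorem}\label{bounds}
If $q(M,\s)=0$, then $\sigma(x)=0$ for every finitely generated $A$ and every $x\in H^1(M;A)$.
\end{theorem}

\begin{proof}
By additivity and naturality we may assume that $A=\Z_n$ with $n\ge0$. Let $V$ be full, with $p(V)=2h$, and take $u$ and $c$ from Lemma~\ref{lift}. Let $N$ be the double of $V$, a closed spin 6--manifold. Consider the maps
$$N\longrightarrow V/M\longrightarrow\Sigma M_+ ,$$
where the first collapses the second copy of $V$ and the other comes from the cofibration sequence of $(V,M)$. Up to sign, their composition takes $[N]$ to the suspension of $[M]$ and pulls $\hat x$ back to the image of $\delta x$. If we view $u$ as a class on $N$, it follows that $\pm\sigma(x)$ is the reduction modulo $n$ of $[N,\pm u]$.

Now $\langle u^3,[N]\rangle=n^2\langle c^2\cup u,[V,M]\rangle$ is divisible by $n^2$. Also, by~\eqref{pairing},
$$\tfrac12\langle p(N)\cup u,[N]\rangle=\langle h\cup u,[V,M]\rangle\equiv q(M,\s)\cdot x=0\mod n .$$
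Lemma~\ref{reduce} applies, and $\sigma(x)=0$.
\end{proof}

\section{Construction of embeddings}\label{construction}

There are two steps. We first embed $M\times D^2$ in a 2--connected 7--manifold, and then change that manifold into $S^7$ by surgeries that miss $M\times D^2$. The second step requires the following property of a compact codimension zero submanifold $T$ of a closed 7--manifold $W$:
\begin{itemize}
\item[$(*)$] $W$ is 2--connected, $W-T$ is connected, and $\pi_3(W-T)\to H_3(W)$ is onto.
\end{itemize}

\subsection{A 2--connected ambient manifold}

\begin{lemma}\label{ambient}
If $q(M,\s)=0$, then $T=M\times D^2$ embeds in a closed spin 7--manifold $W$ so that $(*)$ holds and the induced spin structure is $\s$.
\end{lemma}

\begin{proof}
Let $A=H_1(M)$, and let $x\in H^1(M;A)$ correspond to the identity homomorphism. Put
$$B=S^1\vee K(A,2).$$
Then $\pi_1(B)=\Z$, with generator $t$, and $\pi_2(B)=A\otimes\Z[t,t^{-1}]$. We take the wedge, and not the product, so that $t-1$ acts injectively on $\pi_2(B)$.

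Add the projection $\Sigma M_+\to S^1$ and the map $\hat x$ along the suspension coordinate, and compose with the quotient map. The result is a map $f\colon M\times S^1\to B$. It sends $\{pt\}\times S^1$ to a generator of $\pi_1(B)$, and for $\gamma\in H_1(M)$ it satisfies
\begin{equation}\label{tori}
f_*(\gamma\times[S^1])=\pm\gamma\in A=H_2(B),
\end{equation}
with a sign independent of $\gamma$. Because $\Omega_5=0$, the retraction $B\to K(A,2)$ induces an isomorphism on $\Omega_6$. It takes the class of $f$ to $\sigma(x)$, which is zero by Theorem~\ref{bounds}. So $f$ extends to a map $F\colon X\to B$, where $X$ is a compact connected spin 7--manifold with boundary $M\times S^1$.

We improve $F$ by spin surgeries in the interior of $X$. It is already onto on $\pi_1$, and surgery on finitely many circles makes it an isomorphism on $\pi_1$. Connected sums with copies of $S^2\times S^5$ make it onto on $\pi_2$. The kernel on $\pi_2$ is finitely generated over the Noetherian ring $\Z[t,t^{-1}]$. Its generators are represented by disjoint embedded 2--spheres, whose normal bundles are trivial since $X$ is spin. After surgery on these, $F$ is an isomorphism on $\pi_1$ and $\pi_2$.

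Consider the exact sequence of the universal cover $\widetilde X\to X$:
$$H_3(\widetilde X)\to H_3(X)\to H_2(\widetilde X)\xrightarrow{\,t-1\,}H_2(\widetilde X)\to H_2(X)\to0 .$$
Here $H_2(\widetilde X)\cong\pi_2(B)$. Hence $F_*\colon H_2(X)\to H_2(B)$ is an isomorphism, and $H_3(\widetilde X)\to H_3(X)$ is onto. Since $\widetilde X$ is simply connected, its Hurewicz homomorphism in degree 3 is onto. We conclude that $\pi_3(X)\to H_3(X)$ is onto.

Let $W=X\cup(M\times D^2)$. This is a closed spin manifold. It is simply connected, as $\pi_1(X)$ is generated by $\{pt\}\times S^1$. Using $H_k(W,X)\cong H_{k-2}(M)$, the sequence of the pair becomes
$$H_3(X)\to H_3(W)\to H_1(M)\xrightarrow{\partial}H_2(X)\to H_2(W)\to H_0(M)\xrightarrow{\partial}H_1(X).$$
Each map $\partial$ is the product with $[S^1]$. The second is an isomorphism, and by~\eqref{tori} so is the first. Thus $H_2(W)=0$ and $H_3(X)\to H_3(W)$ is onto, which proves $(*)$.
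\end{proof}

\subsection{Surgery in the complement}
We use two classical theorems. The first is due to Smale~\cite{smale}: a compact 3--connected 8--manifold with nonempty 2--connected boundary is obtained from $B^8$ by attaching 4--handles. The second is a case of Haefliger's isotopy theorem~\cite{haefliger}: homotopic embeddings of $S^3$ in a closed simply connected 7--manifold are isotopic.

\begin{lemma}\label{surgery}
If $T\subset W$ satisfies $(*)$, then $T$ embeds in $S^7$ with the same induced spin structure.
\end{lemma}

\begin{proof}
Since $\Omega_7=0$, the manifold $W$ bounds a spin 8--manifold. Since $BSpin$ is 3--connected, surgery makes this 8--manifold 3--connected. By Smale's theorem, read upside down, there is a sequence
$$W=W_0,\ W_1,\ \dots,\ W_r=S^7$$
in which each term comes from the previous one by surgery on a framed 3--sphere. It suffices to show that an embedding $T\subset W_i$ satisfying $(*)$ gives such an embedding in $W_{i+1}$.

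Let $S\subset W_i$ be the surgery sphere. We have $\pi_3(W_i)\cong H_3(W_i)$, so by $(*)$ and general position $S$ is homotopic to an embedded sphere in $W_i-T$. By Haefliger's theorem and isotopy extension, we may assume that $S$ and a framed tubular neighborhood of it miss $T$. Let $E$ be the complement of the interior of this neighborhood. Then $T\subset E\subset W_{i+1}$.

The sphere $S$ has codimension four. So $E$ and $W_{i+1}$ are 2--connected, and $W_{i+1}-T$ is connected. The spin structures of $W_i$ and $W_{i+1}$ agree on $E$, and hence on $T$.

Choose spheres in $W_i-T$ that generate $H_3(W_i)$. By general position they can be taken to lie in $E-T$. Together with a meridional 3--sphere of $S$, they generate $H_3(E)$. Finally, $W_{i+1}$ is obtained from $E$ by adding a 4--cell and a 7--cell, so $H_3(E)\to H_3(W_{i+1})$ is onto. Thus $(*)$ holds for $T\subset W_{i+1}$.
\end{proof}

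\begin{proof}[Proof of Theorem A]
A closed 5--manifold embeds in $\R^7$ if and only if it embeds in $S^7$. The condition is necessary by Theorem~\ref{necessary}, and it is sufficient by Lemmas~\ref{ambient} and~\ref{surgery}.
\end{proof}

We have proved slightly more: the spin structures induced by embeddings of $M\times D^2$ in $S^7$ are precisely those with $q(M,\s)=0$.

\section{Stably parallelizable manifolds; lens spaces and circle bundles}\label{examples}

By Appendix~\ref{classes}, a spin 5--manifold is stably parallelizable if and only if $2q=0$. The next result limits the gap between this condition and $q=0$.

\begin{theorem}\label{four}
The class $q(M,\s)$ is divisible by $4$.
\end{theorem}

\begin{proof}
Homomorphisms to $\Z_4$ separate the elements of $H_1(M)/4H_1(M)$. So we must show that $q(M,\s)\cdot x=0$ for all $x\in H^1(M;\Z_4)$. Take $V$, $h$, $u$ and $c$ as before, with $n=4$. The dual of $u$ is represented by a closed oriented 4--manifold $Y$ in the interior of $V$, with normal Euler class $4c|_Y$. Both $V$ and the normal bundle are spin, so $Y$ is spin. The signature theorem gives
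$$4\langle h,[Y]\rangle=\langle p_1(V),[Y]\rangle=3\Sign(Y)+16\langle c^2,[Y]\rangle .$$
By Rokhlin's theorem~\cite{rokhlin}, $\Sign(Y)$ is divisible by 16. Hence $\langle h,[Y]\rangle\equiv0\mod4$, and~\eqref{pairing} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Necessity was noted in the introduction. Suppose that $M$ is stably parallelizable, and choose a spin structure $\s$. Write $q(M,\s)=4z$ with $z\in H^4(M)\cong H_1(M)$. Then $8z=p(M)=0$. There is no element of order 8, so $4z=0$, and Theorem~A applies.
\end{proof}

Theorem~\ref{four} also shows that every spin 5--manifold with $4H_1(M)=0$ embeds in $\R^7$.

Let $L(n;a,b,c)$ be the quotient of $S^5\subset\mathbf{C}^3$ by the action of $\Z_n$ with weights $a,b,c$ prime to $n$.

\begin{corollary}
The lens space $L(n;a,b,c)$ embeds in $\R^7$ if and only if $a^2+b^2+c^2\equiv0\mod n$.
\end{corollary}

\begin{proof}
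The groups $H^2$ and $H^4$ are cyclic of order $n$, with generators $g$ and $g^2$. The tangent bundle is stably the sum of line bundles with Chern classes $ag$, $bg$ and $cg$. If $n$ is even, then $a,b,c$ are odd. In this case $w_2\ne0$, and the congruence also fails. If $n$ is odd, the manifold is spin and $4q=p_1=(a^2+b^2+c^2)g^2$. As 4 is invertible modulo $n$, the congruence is equivalent to $q=0$.
\end{proof}

\noindent{\bf Example} The lens spaces $L(3;1,1,1)$ and $L(7;1,2,3)$ embed in $\R^7$. No 5--dimensional lens space with $n=5$ does, since a sum of three terms $\pm1$ is not divisible by 5.
\vskip.1in

\begin{theorem}\label{bundle}
Let $Y$ be a closed simply connected spin 4--manifold, let $c\in H^2(Y)$ be primitive, and let $n>0$ be even. Let $M$ be the circle bundle over $Y$ with Euler class $nc$. Then $\pi_1(M)\cong\Z_n$, and
\begin{itemize}
\item $M$ is parallelizable if and only if $2n$ divides $3\Sign(Y)$;
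\item $M$ embeds in $\R^7$ if and only if $4n$ divides $3\Sign(Y)$.
\end{itemize}
\end{theorem}

\begin{proof}
The homotopy sequence of the bundle gives $\pi_1(M)$. Identify $H^4(Y)$ with $\Z$. Since the intersection form of $Y$ is unimodular, the Gysin sequence gives
$$H^2(M)=H^2(Y)/\langle nc\rangle\qquad\text{and}\qquad H^4(M)=H^4(Y)/nH^4(Y)=\Z_n .$$
The associated disk bundle $V$ is spin, because $n$ is even, and it is full. The group $H^4(V)=\Z$ is torsion-free and $p_1(V)=3\Sign(Y)+n^2c^2$, so $h$ is one quarter of this integer. Both $n$ and $c^2$ are even, so $n^2c^2/4$ is divisible by $n$. For the spin structure $\s$ induced by $V$ we obtain
$$q(M,\s)\equiv\tfrac34\Sign(Y)\mod n .$$
The only element of order 2 in $H^2(M)$ is $\frac n2c$, and its square $n^2c^2/4$ is zero in $\Z_n$. By Theorem~\ref{change}, $q$ is the same for every spin structure. Theorem~A now gives the second statement.

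Likewise, $M$ is stably parallelizable if and only if $2n$ divides $3\Sign(Y)$. A stably parallelizable closed connected 5--manifold is parallelizable if and only if its semicharacteristic $\sum_{i\le2}\dim H^i(M;\Z_2)$ is even; this is a theorem of Kervaire (see~\cite{bk}). In our case the Euler class vanishes modulo 2, so the sum is $2+b_2(Y)$. This is even, since an even unimodular form has even rank.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $n=8k$, and let $Y$ be the connected sum of $k$ copies of the $K3$ surface. Then $3\Sign(Y)=-48k$ is divisible by $2n=16k$ but not by $4n=32k$. Apply Theorem~\ref{bundle}.
\end{proof}

\section{The topological category}\label{top}

A topological manifold has Stiefel-Whitney classes and rational Pontryagin classes. The proof of Theorem~\ref{necessary} used the smooth structure of $Z$ only through the congruence~\eqref{wu}, so we first extend that congruence.

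\begin{lemma}\label{topwu}
Let $Z$ be a compact topological spin 8--manifold, and let $\xi\in H_4(Z)$. Then $\frac12\langle p_1(Z),\xi\rangle$ is an integer congruent to $\xi\cdot\xi$ modulo $2$.
\end{lemma}

\begin{proof}
The Wu formula $\xi\cdot\xi\equiv\langle w_4(Z),\xi\rangle$ holds for topological manifolds. It is therefore enough to show that $p_1/2$ is integer valued on $H_4(BTopSpin)$ and agrees there with $w_4$ modulo 2.

By Kirby-Siebenmann~\cite{ks}, $Top/O$ is 2--connected, with $\pi_3=\Z_2$ and $\pi_4=0$. So $BTopSpin$ is 3--connected, and $H_4(BSpin)$ is a subgroup of index two in $H_4(BTopSpin)$, namely the kernel of the Kirby-Siebenmann class. The assertion holds on this subgroup. The other coset contains the image of the fundamental class of Freedman's $E_8$--manifold~\cite{freedman}. That manifold has signature 8 and Euler characteristic 10, so $p_1/2=12$ and $w_4=0$. The assertion thus holds on the whole group.
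\end{proof}

\begin{proof}[Proof of Theorem D]
We may treat the components separately, so let $M\subset S^7$ be connected and locally flat. Then $M$ has a normal 2--plane bundle~\cite{ksnormal}, which is trivial as in Section~\ref{obstruction}. Hence $M\times\R^2$ is homeomorphic to an open subset of $S^7$, and $M$ is smoothable by the product structure theorem~\cite{ks}.

Give $M$ any smooth structure. The topological embedding $M\times D^2\subset S^7$ induces a topological spin structure on $M$. Since $Top/O$ is 2--connected, this comes from a unique smooth spin structure $\s$. Take a smooth full null-bordism $V$ of $(M,\s)$, and form the topological spin manifold $Z=B^8\cup(V\times D^2)$. The rational class $p_1(Z)/2$ restricts to $p(V)$. With Lemma~\ref{topwu} in place of~\eqref{wu}, the proof of Theorem~\ref{necessary} shows that $q(M,\s)=0$. By Theorem~A, the smooth manifold $M$ embeds smoothly.
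\end{proof}

In particular, the manifolds of Theorem~C have no locally flat embedding in $\R^7$.

\appendix

\section{Characteristic classes of spin manifolds}\label{classes}

The space $BSpin$ is 3--connected, and $H^4(BSpin)\cong\Z$ has a generator $p$ with $2p=p_1$ and $p\equiv w_4\mod2$; see~\cite{thomas}. The homotopy groups of $BSpin$ vanish in degrees 5, 6 and 7. So a spin bundle over a complex of dimension at most 7 is stably trivial if and only if $p=0$.

The class $p$ is additive under Whitney sum, and $p(L)=2c^2$ for a complex line bundle $L$ with $c_1(L)=2c$. Both statements follow from the corresponding ones for $p_1$, since $H^4(BSpin\times BSpin)$ and $H^4(\CP^\infty)$ are torsion-free.

The class $p$ does not depend on the spin structure. To see this, pull it back by the action $\RP^\infty\times BSpin\to BSpin$ that changes spin structures. The result is $1\times p+\epsilon\times1$ for some $\epsilon\in H^4(\RP^\infty)\cong\Z_2$. Modulo 2, $\epsilon$ is $w_4$ of a trivial bundle. Reduction is injective on $H^4(\RP^\infty)$, so $\epsilon=0$.

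For a compact $m$--manifold $Z$, the Wu class $v_4\in H^4(Z;\Z_2)$ is characterized by $v_4\cup y=Sq^4y$ for all $y\in H^{m-4}(Z,\partial Z;\Z_2)$. If $Z$ is oriented, then $v_4=w_4+w_2^2$. If $m=6$, then $v_4=0$, because $Sq^4$ vanishes on classes of degree 2. If $m=8$ and $Z$ is spin, then taking $y$ dual to $\xi\in H_4(Z)$ gives
\begin{equation}\label{wu}
\langle p(Z),\xi\rangle\equiv\xi\cdot\xi\mod2 .
\end{equation}

\section{Two spin bordism groups}

For $k=0,\dots,7$ the groups $\Omega_k$ are $\Z,\Z_2,\Z_2,0,\Z,0,0,0$, and $\Omega_4$ is generated by the $K3$ surface~\cite{milnor}. We use the Atiyah-Hirzebruch spectral sequence $E^2_{i,j}=H_i(X;\Omega_j)\Rightarrow\Omega_{i+j}(X)$. The differential $E^2_{i,1}\to E^2_{i-2,2}$ is the dual of $Sq^2$. The differential $E^2_{i,0}\to E^2_{i-2,1}$ is reduction modulo 2 followed by the dual of $Sq^2$; see~\cite{teichner}. Both of the following computations are well known.

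\begin{lemma}\label{omega5}
$\Omega_5((\CP^\infty)^r)=0$.
\end{lemma}

\begin{proof}
The only term of total degree 5 is $E^2_{4,1}$. Reduction modulo 2 is onto on $H_6$, so $E^3_{4,1}$ is dual to the homology of
$$H^2(\,\cdot\,;\Z_2)\xrightarrow{Sq^2}H^4(\,\cdot\,;\Z_2)\xrightarrow{Sq^2}H^6(\,\cdot\,;\Z_2).$$
Let $g_1,\dots,g_r$ be the polynomial generators. Then $Sq^2g_i=g_i^2$ and $Sq^2g_i^2=0$, while the classes $Sq^2(g_ig_j)=g_i^2g_j+g_ig_j^2$ for $i<j$ are linearly independent. The sequence is therefore exact.
\end{proof}

\begin{lemma}\label{omega6}
The homomorphism $\Phi$ of Section~\ref{bordism} maps $\Omega_6(\CP^\infty)$ isomorphically onto $\{(k,l)\in\Z^2 \mid k\equiv l\mod6\}$.
\end{lemma}

\begin{proof}
The terms of total degree 6 are $E^2_{6,0}=\Z$, $E^2_{4,2}=\Z_2$ and $E^2_{2,4}=\Z$. The first coordinate of $\Phi$ is the edge homomorphism to $E^2_{6,0}$. Let $G$ be its kernel. The element $[K3\times S^2,e]$, where $e$ generates $H^2(S^2)$, generates a subgroup of index at most two in $G$. On this element $\Phi=(0,-12)$.

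We have $\Phi[\CP^3,g]=(1,1)$ and $\Phi[S^2\times S^2\times S^2,e_1+e_2+e_3]=(6,0)$. So $G$ contains an element with $\Phi=(0,6)$. The index is therefore two, and the second coordinate of $\Phi$ is congruent to 6 modulo 12 on the nontrivial coset. It follows that $\Phi$ is injective, with image generated by $(1,1)$ and $(0,6)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{barden} D. Barden, {\it Simply connected five-manifolds}, Ann. of Math. (2) {\bf 82} (1965), 365--385.

\bibitem{bk} G. E. Bredon and A. Kosinski, {\it Vector fields on $\pi$-manifolds}, Ann. of Math. (2) {\bf 84} (1966), 85--90.

\bibitem{cs} S. E. Cappell and J. L. Shaneson, {\it Imbeddings and immersions of four-dimensional manifolds in $\R^6$}, Geometric Topology (Athens, Ga., 1977), Academic Press, 1979, 301--303.

\bibitem{cochran} T. Cochran, {\it Embedding 4--manifolds in $S^5$}, Topology {\bf 23} (1984), 257--269.

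\bibitem{fang} F. Fang, {\it Embeddings of nonorientable 4--manifolds in $\R^6$}, Topology {\bf 35} (1996), 835--844.

\bibitem{freedman} M. H. Freedman, {\it The topology of four-dimensional manifolds}, J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem{haefliger} A. Haefliger, {\it Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. {\bf 36} (1961), 47--82.

\bibitem{hirsch} M. W. Hirsch, {\it The imbedding of bounding manifolds in euclidean space}, Ann. of Math. (2) {\bf 74} (1961), 494--497.

\bibitem{ksnormal} R. C. Kirby and L. C. Siebenmann, {\it Normal bundles for codimension 2 locally flat imbeddings}, Lecture Notes in Math. {\bf 438}, Springer, 1975, 310--324.

\bibitem{ks} R. C. Kirby and L. C. Siebenmann, {\it Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies {\bf 88}, Princeton, 1977.

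\bibitem{kreck} M. Kreck, {\it Surgery and duality}, Ann. of Math. (2) {\bf 149} (1999), 707--754.

\bibitem{milnor} J. Milnor, {\it Spin structures on manifolds}, Enseignement Math. (2) {\bf 9} (1963), 198--203.

\bibitem{rokhlin} V. A. Rokhlin, {\it New results in the theory of four-dimensional manifolds}, Dokl. Akad. Nauk SSSR {\bf 84} (1952), 221--224.

\bibitem{ruberman} D. Ruberman, {\it Imbedding four-manifolds and slicing links}, Math. Proc. Cambridge Philos. Soc. {\bf 91} (1982), 107--110.

\bibitem{skopenkov} A. Skopenkov, {\it Embedding and knotting of manifolds in Euclidean spaces}, arXiv:math/0604045.

\bibitem{smale5} S. Smale, {\it On the structure of 5--manifolds}, Ann. of Math. (2) {\bf 75} (1962), 38--46.

\bibitem{smale} S. Smale, {\it On the structure of manifolds}, Amer. J. Math. {\bf 84} (1962), 387--399.

\bibitem{teichner} P. Teichner, {\it On the signature of four-manifolds with universal covering spin}, Math. Ann. {\bf 295} (1993), 745--759.

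\bibitem{thomas} E. Thomas, {\it On the cohomology groups of the classifying space for the stable spinor group}, Bol. Soc. Mat. Mexicana (2) {\bf 7} (1962), 57--69.

\bibitem{torres} R. Torres, {\it An equivalence between pseudo-holomorphic embeddings into almost-complex Euclidean space and CR regular embeddings into complex space}, arXiv:1804.07945.

\bibitem{wall3} C. T. C. Wall, {\it All 3--manifolds imbed in 5--space}, Bull. Amer. Math. Soc. {\bf 71} (1965), 564--567.

\bibitem{wall6} C. T. C. Wall, {\it Classification problems in differential topology. V. On certain 6--manifolds}, Invent. Math. {\bf 1} (1966), 355--374.

\bibitem{zhubr} A. V. Zhubr, {\it Closed simply connected six-dimensional manifolds: proofs of classification theorems}, St. Petersburg Math. J. {\bf 12} (2001), 605--680.

\end{thebibliography}

\end{document}
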